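\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Charge-dependent critical relaxation of holographic superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a holographic superfluid at its critical point relaxes after a small quench with arbitrary spatial dependence. The results are theorems about the nonlinear bulk equations in the probe limit. After a localized quench, the order parameter does not follow the $t^{-1/2}$ law known from homogeneous simulations. It spreads self-similarly and decays as $t^{-1+\sigma(Q)}$, where the complex exponent $\sigma$ is an analytic function of the excess charge $Q$ left by the quench. The relaxation is therefore discretely scale invariant, with a continuously tunable period in $\log t$. In a periodic box we prove that the $t^{-1/2}$ law and its log-periodic phase do hold, without any symmetry assumption. For homogeneous near-critical quenches we obtain the Gross--Pitaevskii-like equation postulated by Flory, Grieninger and Morales-Tejera, with an error bound valid at all times. All coefficients are expressed through the critical zero mode.
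\end{abstract}

\maketitle

\section{Introduction}

Near a superfluid transition, the slow variables are a complex order parameter and a conserved density. Their coupled evolution is described by Model F of Hohenberg and Halperin \cite{HH}. At the critical point the uniform order parameter has no linear damping, and nonlinear terms decide how it relaxes. Which term dominates can depend on how the perturbation is distributed in space.

Holographic superfluids \cite{HSC} allow this question to be posed in a microscopic model. Flory, Grieninger and Morales-Tejera \cite{FGM} simulated homogeneous quenches to the critical point. They found that the condensate decays as $t^{-1/2}$ while its phase grows as $\log t$, a discrete scale invariance seen earlier in a holographic Kondo model \cite{Kondo}. They reproduced both features with a postulated equation of Model F type, determined its four constants numerically, and left spatial dependence as an open direction.

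Model F has since been matched to holography in linear response \cite{DK,Natsuume} and through an effective action \cite{Bu}. Amplitude equations have also been obtained from solvability conditions, for a homogeneous AdS$_5$ superfluid \cite{Yu} and for scalarized black holes \cite{ZLW}. These are formal expansions, which do not bound the discarded terms at late times. Rigorous results cover static hairy black holes \cite{Zheng}, linear waves on toroidal black holes \cite{DW1}, and nonlinear perturbations that preserve translation invariance \cite{DW2}. Spatial dependence brings a real obstacle. Quasinormal modes become arbitrarily long-lived at large momentum \cite{FL,DW1,CS}, so no gap separates the critical modes from the rest of the spectrum.

Here we obtain the late-time behavior of small perturbations of the critical state from the full bulk equations, with no symmetry assumed. On the plane we find a relaxation law that, to our knowledge, is new. Its exponent is complex and varies continuously with the injected charge. On a torus we prove the law of \cite{FGM}.

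\section{Bulk results}

We use the model of \cite{FGM}, with Lagrangian $-\frac14(\dd A)_{\mu\lambda}(\dd A)^{\mu\lambda}-|\cD\varphi|^2+2|\varphi|^2$ and $\cD=\partial-iA$, on the fixed background
\begin{equation}
\dd s^2=\frac1{u^2}\left[-\dd t^2+\dd u^2+u^3(\dd t-\dd u)^2+\dd x^2\right],\qquad 0<u\le1 .
\label{metric}
\end{equation}
Here $x$ ranges over $\mathbb R^2$ or a flat two-torus, and $4\pi T/3=1$. The shift $t\to t+u$ gives the ingoing coordinates of \cite{FGM} and does not change the boundary time. We write $f=1-u^3$, $\tau=1+t$, and a prime for $\partial_u$. With $\varphi=u\chi$, the source-free condition is $\chi=0$ at $u=0$. The order parameter and the charge density are the boundary values of $\chi'$ and $(\dd A)_{tu}$. We call them $\Psi$ and $\rho$.

The critical density $\rho_c$ is the smallest positive number for which
\begin{equation}
(fh')'+(f\nu^2-u)h=0,\qquad \nu(u)=\frac{\rho_c}{1+u+u^2},\qquad h(0)=0,\quad h'(0)=1
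\label{zero}
\end{equation}
has a solution regular at the horizon. This zero mode is a Sturm--Liouville ground state, so $h>0$ on $(0,1]$. The critical state is $\chi=0$, $A^c=\nu(f\dd t+u^3\dd u)$. We put $A=A^c+a$, with $a_u=0$ everywhere and $a=0$ on the boundary.

All our coefficients are built from $h_1=h(1)$ and
\begin{equation}
s(u)=2\int_0^u\nu h^2,\qquad I=s(1),\qquad s_1=\int_0^1s,\qquad s_2=\int_0^1s^2,\qquad\gamma=\int_0^1h^2 .
\end{equation}
They are
\begin{equation}
Z=h_1^2-iI,\qquad \Gamma=\frac\gamma Z,\qquad \kappa=\frac{s_1}Z-i,\qquad \beta=\frac{s_2}Z-is_1 .
\label{coeff}
\end{equation}
In particular $\Re\Gamma>0$ and $\Re\beta>0$.

We start the evolution at $t=0$, after the sources driving the quench have been switched off. The initial data are smooth and compatible with the boundary conditions. The deviation from the critical state is a vector $U$, defined in appendix \ref{app:eq}. Its initial size is $\delta=\|U(0)\|_{H^{N+1}}$, the radial energy norm with $N+1$ derivatives in $x$, where $N$ is a fixed large even integer. The overlap of $U$ with the zero mode is the linear functional $z(t,x)$ given in \eqref{z}. The constants in remainders that decay in time may depend on the data.

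\begin{theorem}[Localized quenches]\label{th1}
Let $x\in\mathbb R^2$, let the data be supported in a fixed disc, and let $Q=\int(\rho-\rho_c)\,\dd^2x$. If $\delta$ is small enough, the solution exists for all $t\ge0$, and uniformly in $x$
\begin{equation}
\Psi(t,x)=\Psi_0\,\tau^{-1+\sigma(Q)}\,\Theta_Q\!\left(x/\sqrt\tau\right)+O(\tau^{-10/9}),\qquad
\Psi_0=\int z(0,x)\,\dd^2x+O(\delta^2).
\label{law1}
\end{equation}
The exponent and the profile depend on the data only through $Q$, and they do so analytically. One has $\Theta_0(y)=(4\pi\Gamma)^{-1}e^{-y^2/4\Gamma}$ and
\begin{equation}
\sigma(Q)=q-q^2\log\left[1-\frac{\Gamma^2}{(1+\Gamma)^2}\right]+O(Q^3),\qquad q=\frac{\kappa\,Q}{4\pi(1+\Gamma)} .
\label{sigma}
\end{equation}
Moreover, $\dd\Im\sigma/\dd Q<0$ at $Q=0$.
\end{theorem}

Since $\sigma=O(\delta)$, the first term of \eqref{law1} dominates whenever $\Psi_0\ne0$. This holds on the open set of data with $|\int z(0,x)\dd^2x|>C\delta^2$. At any fixed point the phase of $\Psi$ then behaves as $\Im\sigma\,\log t$. For $Q\neq0$, the leading term reproduces itself up to a positive factor under $\tau\to\Lambda\tau$, $x\to\sqrt\Lambda\,x$, with $\log\Lambda=2\pi/|\Im\sigma(Q)|$.

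\begin{theorem}[Quenches in a periodic box]\label{th2}
Let $x$ range over a flat torus, and let the mean of $\rho$ be $\rho_c$. If $\delta$ is small enough, the solution exists for all $t\ge0$. Uniformly in $x$, either $\Psi=O(t^{-3})$, or for some real $\psi_0$
\begin{equation}
\Psi(t,x)=\frac{e^{i(B\log t+\psi_0)}}{\sqrt{2\Re\beta\;t}}\left[1+O\!\left(\frac{\log t}t\right)\right],\qquad B=-\frac{\Im\beta}{2\Re\beta}.
\label{law2}
\end{equation}
The law \eqref{law2} holds whenever the mean of $z(0,x)$ exceeds $C\delta^2$ in modulus.
\end{theorem}

\begin{theorem}[Homogeneous near-critical quenches]\label{th3}
Let the data be independent of $x$, with $m=\rho-\rho_c$ and $|m|\le\delta^2$. If $\delta$ is small enough, there is $\epsilon>0$ such that for all $t\ge0$ one has $\Psi=z+O(\delta^3)+O(e^{-\epsilon t})$ and
\begin{equation}
\dot z=\kappa mz-\beta|z|^2z+O\!\left((|m|+|z|^2)^2|z|+\delta^3e^{-\epsilon t}\right).
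\label{law3}
\end{equation}
\end{theorem}

The proofs are given in the appendices.

\section{Boundary model}

The two laws have a common origin. If only the zero mode and the slow charge variable $n\approx\rho-\rho_c$ are kept, the exact equation for $z$ becomes (appendix \ref{app:eq})
\begin{equation}
\partial_tz=\Gamma\Delta z+\kappa nz-\beta|z|^2z .
\label{model}
\end{equation}
This is the order parameter equation of Model F. Its form and a horizon formula for its kinetic coefficient are known from \cite{DK,Bu}. Our task in the appendices is to control everything that \eqref{model} omits.

In our gauge, the equation postulated in \cite{FGM} reads
\begin{equation}
\dot\Psi=-i\left(m-C_5|\Psi|^2\right)\Psi-(C_2+iC_3)\left(|\Psi|^2-C_4m\right)\Psi .
\end{equation}
Comparison with \eqref{law3} gives its constants in closed form:
\begin{equation}
C_2+iC_3=\frac{s_2}{h_1^2-iI},\qquad C_4=\frac{s_1}{s_2},\qquad C_5=s_1 .
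\label{Ci}
\end{equation}
In a box, $n$ relaxes to its mean and the cubic term governs the critical decay. The coefficients in \eqref{law2} are $(2C_2)^{-1/2}$ and $B=(C_5-C_3)/2C_2$. The values $C_2=0.03018$, $C_3=0.09308$ and $C_5=0.14967$ of \cite{FGM} give $4.07$ and $0.94$. Their fits to the nonlinear evolution gave $4.07$ and $0.93$.\footnote{The phase velocity is printed in \cite{FGM} with $C_5+C_3$. The number quoted there corresponds to $C_5-C_3$, as here.}

On the plane, spreading makes $z$ decay roughly as $1/t$, and the cubic term becomes negligible. The excess charge diffuses as $n\approx Q(4\pi\tau)^{-1}e^{-x^2/4\tau}$. The term $\kappa nz$ then scales exactly like $\partial_tz$, and it shifts the exponent. The exponent and the profile in \eqref{law1} solve
\begin{equation}
\Gamma\Delta\Theta+\tfrac12y\cdot\nabla\Theta+\Theta+\frac{\kappa Q}{4\pi}e^{-y^2/4}\,\Theta=\sigma\Theta .
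\label{eig}
\end{equation}
A real anomalous exponent arises by the same mechanism in a parabolic combustion model \cite{BKX}. Here the exponent is complex, because the charge both shifts the local distance to the transition and rotates the phase. From \eqref{coeff},
\begin{equation}
4\pi\frac{\dd\sigma}{\dd Q}\bigg|_{Q=0}=\frac{s_1h_1^2-\gamma(I-s_1)-i\left[I(I-s_1)+h_1^2(h_1^2+\gamma)\right]}{(h_1^2+\gamma)^2+I^2}.
\label{slope}
\end{equation}
Since $s$ is increasing, $s_1<I$. The imaginary part of \eqref{slope} is therefore strictly negative.

The published constants also determine the size of the effect. With $C_4=4.09192$ and $\rho_c=4.06371$ \cite{FGM}, equation \eqref{Ci} gives $s_2\approx0.03658$, $h_1^2\approx0.1153$ and $I\approx0.3556$. The remaining constant is $\gamma=(2\rho_c)^{-1}\int_0^1(1+u+u^2)s'\dd u$. Here $\int s'=I$, $\int us'=I-s_1$, and
\begin{equation}
\frac{(I-s_1)^2}I+\frac{3(Is_1-s_2)^2}{I^3}\le\int_0^1u^2s'\,\dd u\le I-s_1 .
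\end{equation}
The lower bound is Bessel's inequality for $u$ as a function of $s/I\in[0,1]$, using the first two Legendre polynomials. The upper bound follows from $u^2\le u$. Hence $0.086\le\gamma\le0.095$, and at $Q=0$
\begin{equation}
-0.046\le\frac{\dd\Im\sigma}{\dd Q}\le-0.045,\qquad -0.0011\le\frac{\dd\Re\sigma}{\dd Q}\le-0.0002 .
\end{equation}
The charge thus acts mainly on the phase. These numbers rely on the numerical input from \cite{FGM}; the theorems do not.

\section{Discussion}

The critical relaxation law of a holographic superfluid depends on the geometry of the quench. In a box, the power law and the log-frequency of \cite{FGM} survive small inhomogeneities of any shape. On the plane, a localized quench leaves a permanent record of its charge in the exponent. A simulation could test this by measuring the slope of the phase against $\log t$ at the center of the quench, for times short compared with the diffusion time across its box.

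The long-lived modes at large momentum affect neither law. Their lifetimes grow only polynomially with momentum, and the energy of high derivatives grows only slowly in time. Together these facts make their contribution subleading.

Our results require small data, so they do not cover the initial stage of the large quenches in \cite{FGM}. They also neglect backreaction and thermal noise. It would be interesting to follow $\sigma(Q)$ to large $Q$. If $\Re\sigma$ reaches $1/2$, the cubic term in \eqref{model} becomes important again, and we would expect a transition to a nonlinear self-similar regime. We have not proved this.

\appendix

\section{Evolution equations}
\label{app:eq}

In the appendices, indices are raised with the metric in brackets in \eqref{metric}, whose determinant is $-1$. The symbols $\nabla$ and $\Delta$ without indices act on $x$, and $\epsilon$ denotes small positive constants. We set
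\[
c=\frac1{1+u^3},\qquad v=1-c,\qquad D=\partial-ia,\qquad F=\dd a,\qquad P_\mu=hD_\mu(\chi/h).
\]
Dividing by a positive function in this way is the twisting of \cite{Warnick}. The scalar equation is $\cD^\mu\cD_\mu\chi=u\chi$. Using \eqref{zero}, the field equations become
\begin{align}
h^{-1}D_\mu(hP^\mu)&=-2i\nu P_t, & hD_\mu(P_\lambda/h)-hD_\lambda(P_\mu/h)&=-iF_{\mu\lambda}\chi,\nonumber\\
\partial_\mu F^{\mu\lambda}&=-J^\lambda, & J^\lambda&=2\Im(\bar\chi P^\lambda)+2\nu|\chi|^2\delta^\lambda_t .
\label{cov}
\end{align}

\subsection{Dynamical variables}

Let $\pi=-P^t$, $e_i=-F^{ti}$, $j_i=F^{ui}$, $E=F_{tu}=-a_t'$ and $b=F_{xy}$. Then
\begin{equation}
P_t=c\pi-vP_u,\qquad P^u=cP_u-v\pi,\qquad F_{ti}=ce_i-va_i',\qquad j_i=ca_i'-ve_i .
\end{equation}
Define $\tilde E=E+\int_0^uJ^t$ and $n=\int_0^1\tilde E\,\dd u$. Gauss's law reads $\tilde E'=-\partial_ie_i$. It determines $\tilde E$ from $n$ and $e_i$, and hence also $a_t=-\int_0^uE$. With current conservation, the evolution equations are
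\begin{align}
\partial_t\chi&=P_t+ia_t\chi, &\partial_t\pi&=h^{-1}(hP^u)'+2i\nu P_t+D_iD_i\chi+ia_t\pi,\nonumber\\
\partial_ta_i&=F_{ti}+\partial_ia_t, &\partial_te_i&=j_i'+\partial_jF_{ji}+J_i,\qquad
\partial_tn=-\partial_i\int_0^1\left[j_i+(1-u)J_i\right]\dd u .
\label{evol}
\end{align}
The spatial integral of $n$ is conserved and equals that of $\rho-\rho_c$.

The state is $U=(U_s,U_M)$, with $U_s=(\chi,\pi)$ and $U_M=(a_i,e_i,n)$. Its radial norm $|U|$ measures $\chi$ and $a_i$ in $H^1(0,1)$, where they vanish at $u=0$, and $\pi$ and $e_i$ in $L^2(0,1)$. The norm $\|U\|_{H^j}$ is the corresponding Sobolev norm in $x$. The identity
\[
\int_0^1|P_u|^2=\int_0^1\Big(|\chi'|^2+\frac{h''}h|\chi|^2\Big)-\frac{h'}h|\chi|^2\Big|_{u=1},
\]
in which $h''/h$ is bounded, shows that $\int(|P_u|^2+|\chi|^2)$ is equivalent to $\|\chi\|^2_{H^1(0,1)}$.

We write \eqref{evol} as $\partial_tU=LU+\cN(U)$, with $L=L_s\oplus L_M$. Inspection gives the following structure.
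\begin{itemize}
\item $\cN$ is a sum of bilinear and trilinear expressions in $(U,\nabla U)$, bounded in the radial norm. Some carry one further overall $x$-derivative.
\item The bilinear terms of $\cN_s$ have one factor from $U_s$ and one from $U_M$.
\item Every term of $\cN_M$ has two factors from $U_s$, and its $n$-component is a divergence.
\end{itemize}

Local existence is standard, and we only recall why. The equations for $(D_\mu\chi,F_{\mu\lambda})$, evolved along the normal $\partial_t+v\partial_u$, form a symmetric hyperbolic system with maximally dissipative boundary conditions \cite{LP}. The constraints are transported along this normal. The nonlinear terms are products involving the radial primitives $\chi$ and $a_\mu$, so they define smooth maps on $L^2_uH^2_x$. By \cite{Segal}, a smooth solution exists for as long as $\|U\|_{H^3}$ stays bounded. Its support in $x$ spreads with speed at most one.

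\subsection{Projection on the zero mode}

Define
\begin{equation}
z=z[U]=\frac1Z\left[\int_0^1h\,(\pi-2i\nu\chi)\,\dd u+h_1\chi|_{u=1}\right].
\label{z}
\end{equation}
This equals one for $U_s=(h,0)$. The fast part of $U$ is $U_f=(\chi-zh,\pi,a_i,e_i)$. Since $P^u=-P_t$ at the horizon, \eqref{evol} gives the exact equation
\begin{equation}
Z\,\partial_tz=\int_0^1h\left(D_iD_i\chi+ia_t\pi+2\nu a_t\chi\right)\dd u+ih_1(a_t\chi)|_{u=1}.
\label{zexact}
\end{equation}
If $U_f=0$, then $E=n-s|z|^2$ and $a_t(1)=-n+s_1|z|^2$. An integration by parts turns the right side of \eqref{zexact} into $\gamma\Delta z+[iZa_t(1)+\int sE]z$. This gives \eqref{model}.

\subsection{The boundary value}

We also need to compare $\Psi$ with $z$. Let $\ell_+=\partial_t+\partial_u$ and $\ell_-=c^{-1}\partial_t-f\partial_u$ be the radial null vectors, and put $\chi_\pm=\cD_{\ell_\pm}\chi$. The scalar equation is
\begin{equation}
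\cD_{\ell_-}\chi_++3u^2\chi_+=(D_iD_i-u-i\rho_c-iE)\chi .
\label{null}
\end{equation}
For the zero mode, $\chi_+$ equals $h_+=h'-i\nu h$. The difference $\chi_+-zh_+$ has boundary value $\Psi-z$. It obeys \eqref{null} with the right side replaced by
\[
\varrho=D_iD_i\chi-(u+i\rho_c)(\chi-zh)-iE\chi-c^{-1}h_+D_tz .
\]
An outgoing ray spends a bounded time in $u\le\frac12$. On the rest of the ray, the damping rate is $3u^2c\ge\frac23$. Integrating along the ray gives, at each $x$,
\begin{equation}
|\Psi-z|(t)\le O(e^{-t/2})+C\int_0^te^{-(t-t')/2}\sup_u|\varrho(t')|\,\dd t' .
\label{bdy}
\end{equation}
For small $U$, equation \eqref{zexact} shows that
\begin{equation}
\sup_u|\varrho|\lesssim|U_f|+|\nabla^2U|+\left(|U_M|+|\nabla U_M|+|U_s|^2\right)\left(|U_s|+|\nabla U_s|\right).
\label{bdy2}
\end{equation}

\section{Energy estimates}
\label{app:en}

Let $W=(P_\mu,F_{\mu\lambda})$ and $\Phi=(\chi,a_\mu)$. An unlabeled norm is the $L^2$ norm in $(u,x)$. By \eqref{cov}, the tensor
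\[
T_{\mu\lambda}=2\Re\bar P_\mu P_\lambda-g_{\mu\lambda}\bar P^\alpha P_\alpha+F_{\mu\alpha}F_\lambda{}^\alpha-\tfrac14g_{\mu\lambda}F^2
\]
satisfies
\begin{equation}
\nabla^\mu T_{\mu\lambda}=-4\nu\Im(\bar P_tP_\lambda)-2\frac{h'}h\delta^u_\lambda\,\bar P^\alpha P_\alpha+2\nu|\chi|^2F_{t\lambda}.
\label{div}
\end{equation}
The terms $\chi\bar PF$ cancel between the scalar and Maxwell parts. The right side vanishes for $\lambda=t$, and $P_t=F_{ti}=0$ at $u=0$. Hence
\begin{equation}
\cE_T=\int\Big[\frac{|P_t|^2}c+f|P_u|^2+|P_i|^2+\frac12\Big(\frac{F_{ti}^2}c+fa_i'^2+E^2+b^2\Big)\Big],\qquad
\dot\cE_T=-\int_{u=1}\left(2|P_t|^2+F_{ti}^2\right).
\label{ET}
\end{equation}

This energy degenerates at the horizon. To repair this we use the redshift effect \cite{DR}, with the multiplier $u\ell_+$. Its energy $\cR=-\int uT^t{}_\lambda\ell_+^\lambda$ is nonnegative, and $\cE_T+\cR\simeq\|W\|^2$. Its flux vanishes at the boundary and is outgoing at the horizon. The divergence of its current is
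\[
\tfrac12(1+2u^3)\,T(\ell_+,\ell_+)-|P_i|^2-\tfrac12(E^2+b^2)+u\ell_+^\lambda\nabla^\mu T_{\mu\lambda},
\]
where $T(\ell_+,\ell_+)=2|P_{\ell_+}|^2+F_{\ell_+i}^2$. Put $\cS=\|(P_t,P^u,P_i,F_{ti},E,b)\|^2\lesssim\cE_T$. We have $\bar P^\alpha P_\alpha=|P_i|^2-\Re\bar P_{\ell_+}(P_t-P^u)$, and $uh'/h$ is bounded. Every term coming from \eqref{div} therefore has a factor controlled by $\cS$. This gives
\begin{equation}
\dot\cR+\epsilon\|W\|^2\le C\cS+C\big\||\chi|^2\big\|^2 .
\label{red}
\end{equation}

On the torus, a subscript $0$ on a field denotes its mean over $x$. On the plane we set $W_0=0$.

\begin{lemma}\label{lem:high}
Let $N\ge4$ be even and let $\delta$ be small, depending on $N$. As long as $\|U\|_{H^3}\le\sqrt\delta$,
\[
\|\Delta^{N/2}U(t)\|_{H^0}\le C_N\,\delta\exp\int_0^t\left(C\|W_0\|+C_N\Lambda_1\right)\dd t',\qquad
\Lambda_1=\|\nabla\Phi\|_{L^\infty}+\|W-W_0\|_{L^2_uL^\infty_x}.
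\]
The constant $C$ is independent of $N$.
\end{lemma}

\begin{proof}
Equations \eqref{ET} and \eqref{red} give $\|W\|\lesssim\delta$, and hence $\|\nabla\chi\|\lesssim\delta$. Write a subscript $N$ for the action of $\Delta^{N/2}$, and put $\cH(t)=\delta+\sup_{t'\le t}\|W_N\|$.

The potentials $a_\mu$ are radial primitives of components of $W$. For the scalar we use $\partial_i\chi=P_i+ia_i\chi$ and the Moser product estimate:
\[
\|\chi_N\|\le\|\nabla\chi_N\|+\|\nabla\chi\|\le C\cH+C_N\sqrt\delta\,\|\Phi_N\| .
\]
Absorbing the last term, we find
\[
\|\Phi_N\|_{L^\infty_uL^2_x}\le C\cH,\qquad \|(|\chi|^2)_N\|\le C_N\sqrt\delta\,\cH,\qquad \|U_N\|_{H^0}\le C\cH .
\]

The field $W_N$ obeys \eqref{cov} with the same coefficients $\chi$ and $a$. The only changes are that $|\chi|^2$ becomes $(|\chi|^2)_N$ and that commutators $\mathcal C=[\Delta^{N/2},\Phi]W$ appear. The cancellation in \eqref{div} persists, so \eqref{ET} and \eqref{red} hold for $W_N$ up to errors $C\|W_N\|\|\mathcal C\|$. Integrating them gives
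\[
\cH^2\le C_N\delta^2+C\int_0^t\cH\,\|\mathcal C\|\,\dd t' .
\]
The mean $W_0$ contributes $\Phi_NW_0$ to $\mathcal C$, with norm at most $C\|W_0\|\cH$. To the rest we apply, at each $u$, the commutator estimate \cite{KM}
\[
\|[\Delta^{N/2},\Phi]V\|_{L^2_x}\le C_N\left(\|\nabla\Phi\|_{L^\infty_x}\|\nabla^{N-1}V\|_{L^2_x}+\|\nabla^N\Phi\|_{L^2_x}\|V\|_{L^\infty_x}\right).
\]
It bounds that part by $C_N\Lambda_1\cH$. Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Linear relaxation}
\label{app:lin}

Let $L(k)$ be the linear generator at momentum $k$, and write $\langle k\rangle=(1+k^2)^{1/2}$. The difference $L(k)-L(0)$ is a polynomial in $k$ with bounded coefficients.

\begin{lemma}\label{lem:lin}
(i) There is $k_0>0$ such that, for $|k|\le k_0$ and $\alpha\in\{s,M\}$,
\[
e^{tL_\alpha(k)}=e^{\lambda_\alpha(k)t}\,\Pi_\alpha(k)+O(e^{-\epsilon t}),\qquad \lambda_s=-\Gamma k^2+O(|k|^3),\qquad\lambda_M=-k^2+O(|k|^3).
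\]
The projections $\Pi_\alpha(k)=\Pi_\alpha(0)+O(|k|)$ have rank one. The projection $\Pi_s(0)$ extracts $z\,(h,0)$, and $\Pi_M(0)$ extracts $n$.

(ii) For each $k_1>0$ and all $|k|\ge k_1$, one has $\|e^{tL(k)}\|\le C\langle k\rangle\,e^{-\epsilon t/\langle k\rangle^2}$.
\end{lemma}

For a neutral scalar, decay with a loss of derivatives was proved in \cite{DW1}. We need the charged scalar at threshold and the Maxwell field.

\subsection{Master fields}

For the linearized Maxwell field, $E$ and $b$ satisfy the massless wave equation, with Neumann and Dirichlet conditions respectively. By \eqref{evol}, their radial derivatives and momenta are
\[
(-ik\cdot e,\;-ik\cdot a')\qquad\text{and}\qquad(ik\times a',\;ik\times e).
\]
For $k\neq0$ they determine $U_M$, and the sum of their energies is equivalent to $k^2$ times the Maxwell energy. At $k=0$, each $a_i$ satisfies the Dirichlet wave equation and $n$ is constant.

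It therefore suffices to study a master field $\psi$, which is either $\chi$ or one of these neutral fields. Equations \eqref{ET} and \eqref{red} hold for each Fourier mode of $\psi$, without the last term of \eqref{red}. In the neutral case we take $h=1$ and $\nu=0$. We write $\cE=\|W\|^2$ for the nondegenerate energy of the mode. These two equations give $\cE(t)\lesssim\cE(t')$ for $t\ge t'$, uniformly in $k$.

\subsection{Bounded momenta}

In the variables $\chi_\pm\in L^2(0,1)$, the linear scalar equation consists of \eqref{null} with $a=0$, together with
\[
\cD_{\ell_+}\chi_-=-(k^2+u-i\rho_c)\chi,\qquad \chi_-=-\chi_+\ \text{ at }u=0 .
\]
The right sides are compact operators of $\chi_\pm$. If they are dropped, then
\[
\frac{\dd}{\dd t}\int_0^1\frac{1+u}c|\chi_+|^2\le-|\chi_+(0)|^2-\int_0^1|\chi_+|^2,
\]
and $\chi_-$ crosses the horizon in unit time. The remaining evolution thus decays exponentially. The same argument applies to $(a_i,e_i)$, since all terms involving $k$ or $n$ are compact.

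A compact perturbation of a generator preserves the essential growth bound. Consequently, $e^{tL(k)}$ decays exponentially apart from finitely many eigenvalues of finite multiplicity with $\Re\lambda\ge0$ \cite[IV.2.12 and V.3.1]{EN}. We now find these eigenvalues.

If $\Re\lambda>0$, \eqref{ET} forces $\cE_T=0$, so $\lambda\psi=0$. If $\lambda\ne0$ is imaginary, \eqref{ET} forces $\psi(1)=0$. The radial equation has a regular singular point at $u=1$, with exponents $0$ and $-2\lambda/3$. Only the first solution lies in $H^1$, and it vanishes identically if $\psi(1)=0$. If $\lambda=0$, then $(fh^2w')'=k^2h^2w$ for $w=\psi/h$. Multiplying by $\bar w$ and integrating shows that $w$ is constant, and that $w=0$ unless $k=0$.

The only eigenvectors are therefore $(h,0)$ and the constant $n$, both at $k=0$. They have no Jordan partners, because $z$ and $n$ are conserved by $e^{tL(0)}$ and are nonzero on them. Continuity in $k$ now proves (ii) on compact sets of nonzero momenta. Analytic perturbation theory \cite{Kato} gives the decomposition in (i).

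The value of $\lambda_s$ follows from \eqref{zexact}. For the Maxwell eigenvector with $n=1$, \eqref{evol} gives $F_{ti}=ik_iu+O(k^2)$ and $j_i'=O(k^2)$. At the horizon $j_i=-F_{ti}$. Hence $j_i=-ik_i+O(k^2)$ and $\lambda_M=-ik_i\int j_i=-k^2+O(|k|^3)$.

\subsection{Large momenta}

Write $k$ for $|k|$. Let $\psi_r$ be the derivative along the tortoise coordinate at fixed static time. The corresponding vector field is $f\partial_u-u^3\partial_t$, which is smooth at the horizon. The master equation is
\[
\cD_t^2\psi-\psi_{rr}+f(k^2+\eta u)\psi=0,\qquad\cD_t=\partial_t-i\eta\rho_c(1-u),
\]
with $\eta=1$ for $\chi$ and $\eta=0$ for the neutral fields. Below, $\iint$ is the integral over $0\le t\le T$ with measure $\dd u\,\dd t$.

Multiply the equation by the conjugate of $2u\psi_r+f\psi$ and take the real part. The terms at $u=0$ vanish for both boundary conditions. The horizon term is the flux in \eqref{ET}, and the terms at $t=0$ and $t=T$ are bounded by $\cE$. We obtain
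\begin{equation}
\iint\Big\{2|\psi_r|^2+\Big[3k^2u^3-\eta u(fu)'-\tfrac12(ff')'\Big]|\psi|^2+2\eta\rho_cu\Im(\bar\psi\cD_t\psi)\Big\}\lesssim\cE(0).
\label{mor}
\end{equation}
The multiplier $u^jf\bar\psi$ similarly gives
\begin{equation}
\iint u^j|\cD_t\psi|^2\lesssim\cE(0)+\iint\left(|\psi_r|^2+k^2u^j|\psi|^2\right).
\label{lag}
\end{equation}
This holds for $j=0$, and also for $j=1$ in the Dirichlet case.

Put $\cQ=\iint(|\psi_r|^2+k^2u^3|\psi|^2)$. Poincar\'e's inequality on $0\le u\le2k^{-2/5}$, applied on static slices, gives
\[
k^{4/5}\iint|\psi|^2\lesssim\cQ+\cE(0).
\]
The term $\cE(0)$ accounts for the slices that meet $t=0$ or $t=T$ in this interval. Since $ku\le k^{-1/5}(k^{4/5}+k^2u^3)$, it follows that
\[
k\iint u|\psi|^2\lesssim k^{-1/5}\left(\cQ+\cE(0)\right).
\]
The indefinite terms in \eqref{mor} are bounded by a multiple of $ku|\psi|^2+\eta k^{-1}u|\cD_t\psi|^2$. By \eqref{lag} with $j=1$, their integral is also $O(k^{-1/5})(\cQ+\cE(0))$. Hence $\cQ\lesssim\cE(0)$ for large $k$.

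Equation \eqref{lag} with $j=0$ and Hardy's inequality now give $\int_0^T\cS\,\dd t\lesssim k^2\cE(0)$. By \eqref{red},
\[
T\cE(T)\lesssim\int_0^T\cE\,\dd t\lesssim k^2\cE(0).
\]
The energy therefore halves within a time $Ck^2$. The scalar and Maxwell energies lie between multiples of $|U|^2$ and $k^2|U|^2$, which completes the proof of (ii). \qed

\section{Late-time behavior on the plane}
\label{app:plane}

We prove Theorem \ref{th1}. We combine decay of low norms with slow growth of high norms, as in the two-tier energy method \cite{GT}. We then pass to scaling variables, as in \cite{BKX,GW}.

\subsection{Decay estimates}

With a hat denoting the Fourier transform in $x$, define
\[
\|V\|_{t,j}=\sup_k\langle k\rangle^j|\hat V|+\tau\int\langle k\rangle^j|\hat V|\,\dd^2k,\qquad \|V\|_t=\|V\|_{t,0}.
\]
These norms satisfy $\|V_1V_2\|_t\lesssim\tau^{-1}\|V_1\|_t\|V_2\|_t$ and $\|V\|_{L^\infty_x}\lesssim\tau^{-1}\|V\|_t$. For $t'\le t$ and $\tau'=1+t'$, we also have
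\begin{equation}
\text{the multiplier }\ |k|^je^{-\epsilon k^2(t-t')}1_{|k|\le k_0}\ \text{ maps }\|\cdot\|_{t'}\text{ to }\|\cdot\|_t\text{ with norm}\lesssim\langle t-t'\rangle^{-j/2}.
\label{heat}
\end{equation}
This is immediate if $\tau'\ge\tau/2$. Otherwise, bound $\hat V$ by its supremum and integrate the Gaussian.

Take $N\ge46$, and assume on some time interval that
\begin{equation}
\|U_M\|_{t,1}\le K\delta,\qquad\|U_s\|_{t,1}\le K\delta\tau^{1/20},\qquad\|U\|_{H^N}\le K\delta\tau^{1/20}.
\label{boot}
\end{equation}
Constants multiplying $\delta^2$ below may depend on $K$. Those multiplying $\delta$ do not, once $\delta$ is small.

Let $\tilde\cN$ be any of the multilinear expressions in $\cN$, with its overall derivative removed. The structure listed in appendix \ref{app:eq} gives
\begin{equation}
\|\cN_s\|_t\lesssim\delta^2\tau^{-19/20},\qquad\|\tilde\cN\|_t\lesssim\delta^2\tau^{-9/10}.
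\label{source}
\end{equation}
The last bound in \eqref{boot} and the Cauchy--Schwarz inequality give $\|\tilde\cN\|_{t,N-4}\lesssim\delta^2\tau^{23/20}$. Interpolating with \eqref{source} yields $\|\tilde\cN\|_{t,8}\lesssim\delta^2\tau^{-1/2}$.

We insert these bounds in Duhamel's formula. For $|k|>k_0$, Lemma \ref{lem:lin}(ii) gives $\|e^{tL(k)}\|\lesssim\langle k\rangle^5\tau^{-2}$. These momenta contribute to $\|U\|_{t,2}$ at most
\[
C\delta\tau^{-1}+C\delta^2\int_0^t\langle t-t'\rangle^{-2}\,\frac\tau{\tau'}\,\tau'^{-1/2}\,\dd t'\lesssim\delta\tau^{-1/2}.
\]

For $|k|\le k_0$ we use Lemma \ref{lem:lin}(i) and \eqref{heat}. The exponentially damped part contributes $O(\delta\tau^{-9/10})$. The diffusive part contributes $C\delta+C\delta^2\tau^{1/20}$ to $U_s$.

A further factor $|k|$ is available in three cases. It is present in $\nabla U$. It is present in $U_f$, because $\Pi_\alpha(k)-\Pi_\alpha(0)=O(|k|)$. It is also present in $\Pi_M(k)\hat\cN_M$, because the $n$-component of $\cN_M$ is a divergence. In these cases the time integral is $\int_0^t\langle t-t'\rangle^{-1/2}\tau'^{-9/10}\dd t'\lesssim\tau^{-2/5}$. Altogether,
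\begin{equation}
\|U_s\|_{t,1}\lesssim\delta\tau^{1/20},\qquad
\|U_f\|_{t,1}+\|\nabla U\|_{t,1}+\|n-QG\|_{t,1}\lesssim\delta\tau^{-2/5},\qquad G=\frac{e^{-x^2/4\tau}}{4\pi\tau}.
\label{decay}
\end{equation}
For the last term we used $\hat n(0,k)=Q+O(\delta|k|)$ and $\lambda_M=-k^2+O(|k|^3)$.

The variable $z$ enters $W$ and $\nabla\Phi$ only through derivatives or products. Hence \eqref{decay} gives $\Lambda_1\lesssim\delta/\tau$. It also gives $\|U\|_{H^0}\lesssim\delta\tau^{-9/20}$. Interpolation with \eqref{boot} then shows that $\|U\|_{H^3}\le\sqrt\delta$. By Lemma \ref{lem:high}, $\|U\|_{H^N}\lesssim\delta\tau^{C\delta}$.

For large $K$ and small $\delta$, all three bounds in \eqref{boot} are strictly improved. The solution is therefore global, and \eqref{decay} holds for all times. Equations \eqref{bdy} and \eqref{bdy2} give $\Psi=z+O(\tau^{-7/5})$.

\subsection{The anomalous exponent}

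Let $z_1$ solve $\partial_tz_1=\Gamma\Delta z_1+z[\cN_s]$ with $z_1(0)=z(0)$. For $|k|\le k_0$, the Duhamel kernels of $z$ and $z_1$ differ by $O(|k|e^{-\epsilon k^2t}+e^{-\epsilon t})$. The estimates above then give $\|z-z_1\|_t\lesssim\delta\tau^{-2/5}$.

The only bilinear term of $z[\cN_s]$ without a factor from $U_f$ is $\kappa nz$. By \eqref{decay},
\begin{equation}
\partial_tz_1=\Gamma\Delta z_1+\kappa QGz_1+\varrho_1,\qquad\|\varrho_1\|_t\lesssim\delta^2\tau^{-27/20}.
\end{equation}
Set $\theta=\log\tau$, $\xi=\sqrt\tau\,k$, $Y(\theta,\xi)=\hat z_1(t,k)$ and $g=\kappa Q/4\pi$. Then
\begin{equation}
Y(\theta)=S(\theta)Y(0)+\int_0^\theta S(\theta-\theta')\left[g\cK Y+\varrho_2\right](\theta')\,\dd\theta',
\label{scaled}
\end{equation}
where $\varrho_2=\tau\hat\varrho_1$ and
\[
S(\theta)Y(\xi)=e^{-\Gamma\xi^2(1-e^{-\theta})}\,Y(e^{-\theta/2}\xi),\qquad \cK Y=\pi^{-1}e^{-\xi^2}*Y .
\]
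We work in the Banach space with norm
\[
\|Y\|_{\mathcal B}=\|Y\|_{L^1}+\|Y\|_{L^\infty}+\sup_\xi|\xi|^{-1/4}\,|Y(\xi)-Y(0)| .
\]

First we bound $\varrho_2$ in this norm. Its $L^1$ and $L^\infty$ norms are $O(\delta^2\tau^{-7/20})$. The function $z[\cN_s]$ is supported in a disc of radius $O(\tau)$. By Bernstein's inequality and \eqref{source}, the $k$-gradient of its Fourier transform is $O(\delta^2\tau^{1/20})$. The $\xi$-gradient of $g\cK Y$ is also $O(\delta^2\tau^{1/20})$. Thus $|\nabla_\xi\varrho_2|\lesssim\delta^2\tau^{11/20}$. Interpolating, and using $\frac34\cdot\frac7{20}-\frac14\cdot\frac{11}{20}=\frac18$, we get $\|\varrho_2\|_{\mathcal B}\lesssim\delta^2e^{-\theta/8}$.

Write $Y_p=e^{-p\xi^2}$. The semigroup $S$ fixes $Y_\Gamma$. Its explicit form shows that it has norm $O(e^{-\theta/8})$ on functions vanishing at $\xi=0$. Hence $S(1)$ has the simple eigenvalue $1$, and the rest of its spectrum lies within radius $e^{-1/8}$.

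The operator $\cK$ is bounded on $\mathcal B$. The perturbed semigroup $S_g$, defined by the Dyson series of \eqref{scaled}, is therefore analytic in $g$ in operator norm. Perturbation theory for $S_g(1)$ \cite{Kato} gives, for small $g$,
\[
S_g(\theta)=e^{\sigma\theta}\,\Pi_g+O(e^{-\theta/9}).
\]
Here $\sigma$ and the rank-one projection $\Pi_g$ are analytic in $g$. Let $Y_*$ span the range of $\Pi_g$, with $Y_*(0)=1$. Then
\[
Y(\theta)=e^{\sigma\theta}\Psi_0Y_*+O(\delta e^{-\theta/9}),\qquad
\Psi_0Y_*=\Pi_g\Big[Y(0)+\int_0^\infty e^{-\sigma\theta'}\varrho_2(\theta')\,\dd\theta'\Big].
\]
In particular $\Psi_0=\hat z(0,0)+O(\delta^2)$. Inverting the Fourier transform proves \eqref{law1}, with $\hat\Theta_Q=Y_*$. The eigenvalue equation for $Y_*$ is the Fourier transform of \eqref{eig}.

It remains to expand $\sigma$. Evaluating the eigenvalue equation at $\xi=0$ gives $\sigma=g\,\cK Y_*(0)$. On Gaussians,
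\[
\cK Y_p=\frac{Y_{p/(1+p)}}{1+p},\qquad S(\theta)Y_p=Y_{\Gamma+(p-\Gamma)e^{-\theta}} .
\]
With $q=g/(1+\Gamma)$ and $p(\theta)=\Gamma-e^{-\theta}\Gamma^2/(1+\Gamma)$, first-order perturbation theory gives
\[
Y_*=Y_\Gamma+q\int_0^\infty\left(Y_{p(\theta)}-Y_\Gamma\right)\dd\theta+O(g^2).
\]
Therefore
\[
\sigma=q+q^2\int_0^\infty\left[\frac{1+\Gamma}{1+p(\theta)}-1\right]\dd\theta+O(g^3).
\]
The integral equals $-\log[1-\Gamma^2/(1+\Gamma)^2]$, which proves \eqref{sigma}. The sign of $\dd\Im\sigma/\dd Q$ was established in \eqref{slope}. \qed

\section{Late-time behavior in a periodic box}
\label{app:box}

We prove Theorems \ref{th2} and \ref{th3}. Write $U=U_0+U_\perp$, where $U_0$ is the mean over $x$. Let $z_0$ and $V$ be the zero-mode and fast parts of $U_0$. The mean of $n$ is the constant $m$, with $|m|\le\delta^2$. Assume on some time interval that
\begin{equation}
|U_0|\le K\delta,\qquad\|U_\perp\|_{H^4}\le K\delta\tau^{-3}.
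\label{boot2}
\end{equation}
Constants multiplying $\delta^2$ or higher powers of $\delta$ may again depend on $K$.

\subsection{The mean field}

Averaging the equations gives $\dot U_0=L(0)U_0+\cN(U_0)+O(\varrho_3)$, where $\varrho_3=\|U_\perp\|^2_{H^4}$. On homogeneous states, $\cN$ consists of $m$ times a term linear in $U_s$, plus terms cubic in $(z_0,V)$. Put $\omega=|m|+|z_0|^2$. By \eqref{model},
\begin{equation}
\dot z_0=\kappa mz_0-\beta|z_0|^2z_0+O\left((\omega+|V|^2)|V|+\varrho_3\right).
\label{mean}
\end{equation}
By Lemma \ref{lem:lin}(i), $|V|_*=\sup_{t\ge0}e^{3\epsilon t}|e^{tL(0)}V|$ is an equivalent norm on fast states for small $\epsilon$. In this norm,
\[
\frac{\dd}{\dd t}|V|_*\le-2\epsilon|V|_*+C\omega|z_0|+C\varrho_3,\qquad
\Big|\frac{\dd}{\dd t}\big(\omega|z_0|\big)\Big|\lesssim\delta^2\left(\omega|z_0|+|V|+\varrho_3\right).
\]
For a suitable constant $C'$, the quantity $d=|V|_*-C'\omega|z_0|$ then obeys $\dot d\le-\epsilon d+C\varrho_3$. Hence
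\begin{equation}
|V|\lesssim\omega|z_0|+\delta e^{-\epsilon t}+\int_0^te^{-\epsilon(t-t')}\varrho_3\,\dd t' .
\label{slave}
\end{equation}

For homogeneous data $\varrho_3=0$, and \eqref{mean} and \eqref{slave} give \eqref{law3}. Since $\Re\beta>0$, that equation keeps $|z_0|\le C\delta$, which improves \eqref{boot2}. Together with \eqref{bdy} and \eqref{bdy2}, this proves Theorem \ref{th3}.

From now on $m=0$, and we write $C_2=\Re\beta$. Equations \eqref{boot2}--\eqref{slave} give
\begin{equation}
\dot z_0=-\left(\beta|z_0|^2+O(|z_0|^4)\right)z_0+\varrho_4,\qquad|\varrho_4|\lesssim\delta^2\tau^{-6}.
\label{ode}
\end{equation}
For large $C'$ and small $\delta$, the function $\zeta=|z_0|+C'\delta^2\tau^{-5}$ obeys $\dot\zeta\le-\frac12C_2\zeta^3$. Thus
\begin{equation}
|z_0|^2\le\left(\zeta(0)^{-2}+C_2t\right)^{-1},\qquad\zeta(0)\lesssim\delta .
\label{upper}
\end{equation}
With \eqref{slave}, this gives $|U_0|\lesssim\min(\delta,\tau^{-1/2})$, which improves the first bound in \eqref{boot2}.

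\subsection{Inhomogeneous modes}

We have $\|W_0\|\lesssim|z_0|^2+|V|+\varrho_3$ and $\Lambda_1\lesssim\|U_\perp\|_{H^4}$. Lemma \ref{lem:high} and \eqref{upper} therefore give
\[
\|U_\perp\|_{H^N}\le C_N\delta\,\tau^M,
\]
with $M$ independent of $N$ and $K$. Choose $N$ so that $9(M+3)/(N-4)\le\frac14$. Interpolation with \eqref{boot2} gives $\|U_\perp\|_{H^{13}}\lesssim_K\delta\tau^{-11/4}$. Since $\|U\|_{H^4}\lesssim_K\delta^{1/2}\tau^{-1/4}$, the inhomogeneous part of the nonlinearity satisfies
\[
\|\cN_\perp\|_{H^{11}}\lesssim\|U\|_{H^4}\|U_\perp\|_{H^{13}}\lesssim_K\delta^{3/2}\tau^{-3}.
\]
Nonzero momenta on the torus are bounded away from zero, so Lemma \ref{lem:lin}(ii) gives $\|e^{tL(k)}\|\lesssim\langle k\rangle^7\tau^{-3}$. By Duhamel's formula,
\[
\|U_\perp\|_{H^4}\le\left(C\delta+C_K\delta^{3/2}\right)\tau^{-3}.
\]
This improves the second bound in \eqref{boot2}, and the solution is global.

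\subsection{The power law and the phase}

Let $\Omega(t)$ be the time integral of the bracket in \eqref{ode}. By \eqref{upper}, $1\le|e^\Omega|\le\tau^2$. Integrating \eqref{ode} therefore gives
\[
e^\Omega z_0=z_\infty+O(\delta^2\tau^{-3}),\qquad z_\infty=z_0(0)+O(\delta^2).
\]
If $z_\infty=0$, then $z_0=O(\tau^{-3})$.

If $z_\infty\ne0$, then $|z_0|\gtrsim\tau^{-2}$ at late times, so $\varrho_4/z_0=O(\tau^{-4})$. Equations \eqref{ode} and \eqref{upper} now give
\[
\frac{\dd}{\dd t}|z_0|^{-2}=2C_2+O(\tau^{-1})+O(\tau^{-4})\,|z_0|^{-2}.
\]
By Gr\"onwall's inequality $|z_0|^{-2}=O(t)$, and then $|z_0|^{-2}=2C_2t+O(\log t)$. The phase obeys
\[
\frac{\dd}{\dd t}\arg z_0=-\Im\beta\,|z_0|^2+O(t^{-2})=\frac Bt+O\left(\frac{\log t}{t^2}\right).
\]

Finally, \eqref{bdy}, \eqref{bdy2} and \eqref{slave} give $\Psi=z_0+O(t^{-3})$ in the first case and $\Psi=z_0+O(t^{-3/2})$ in the second. This proves Theorem \ref{th2}. \qed

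\end{document}
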